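\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\vspan}{Span}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Pseudo-Einstein real hypersurfaces in\\ Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the pseudo-Einstein real hypersurfaces in all irreducible Hermitian symmetric spaces of rank at least two, of compact or noncompact type. Neither completeness nor the Hopf condition is assumed. We first show that such a hypersurface is Einstein or Hopf. The non-Einstein ones then turn out to be open parts of one tube in each complex quadric and of one mixed foliate hypersurface in each tube domain, together with two infinite-dimensional families, built from Legendrian curves, in the three-dimensional quadric and its dual. As a consequence, the complete ones are homogeneous.
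\end{abstract}

\section{Introduction}

An irreducible Hermitian symmetric space $\hat M$ carries, besides its K\"ahler structure $J$, a parallel Jordan triple product which determines its curvature. On a real hypersurface $M$, the first structure induces an almost contact structure $(\phi,\xi,\eta)$. The second induces a splitting of $TM$ governed by the singular values of the unit normal $N$. When the rank is at least two, these singular values may vary from point to point.

The two structures exclude the simplest conditions on the shape operator $A$. For instance, Lee and Loo \cite{lee-loo} proved that the complex Grassmannians of rank two and complex dimension at least six contain no mixed foliate real hypersurface ($\phi A+A\phi=0$) and no $\eta$-umbilical one ($A=u\mathbb I+v\xi\otimes\eta$).

The intrinsic counterpart of $\eta$-umbilicity is due to Kon \cite{kon}. One calls $M$ \emph{pseudo-Einstein}, or $\eta$-Einstein, if its Ricci operator has the form
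\begin{align}\label{eqn:pE}
\Ric=a\mathbb I+b\,\xi\otimes\eta
\end{align}
for some functions $a,b$ on $M$. In rank one these hypersurfaces were classified by Kon \cite{kon}, Cecil and Ryan \cite{cecil-ryan} and Montiel \cite{montiel}, and in complex dimension two by Kim and Ryan \cite{kim-ryan} and Ivey and Ryan \cite{ivey-ryan}.

In higher rank, Nikolayevsky and Park \cite{np} settled the Einstein case $b=0$. For $b\neq0$, the results known to us concern individual spaces of rank two and mostly assume that $M$ is \emph{Hopf}, that is, that $\xi$ is principal (see \cite{berndt-suh}). Suh \cite{suh} treated Hopf hypersurfaces in the complex quadric $Q^n$. Loo \cite{loo} corrected that list and showed that a complete pseudo-Einstein real hypersurface in $Q^n$ is a certain tube; his local analysis leaves a further case, for which he knew no example. P\'erez, Suh and Watanabe \cite{psw} studied Hopf hypersurfaces in complex two-plane Grassmannians under a variant of (\ref{eqn:pE}) with an additional quaternionic term. That variant is not considered here.

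We solve the local problem in every irreducible Hermitian symmetric space of rank at least two (Theorem~\ref{thm:main}). Apart from the Einstein hypersurfaces, there are only
\begin{itemize}
\item one tube around the real sphere $S^n$ in each quadric $Q^n$;
\item one homogeneous mixed foliate hypersurface in each tube domain;
\item a family in $Q^3$ given by an arbitrary holomorphic Legendrian curve in $\C P^3$, and a family in its dual given by two Legendrian curves in $\R P^3$.
\end{itemize}
Together with the results in rank one, this completes the classification in irreducible Hermitian symmetric spaces. It also shows that completeness in Loo's theorem can be dropped exactly when $n\geq4$.

When $b=0$, the Gauss equation makes $A$ commute with the normal Jacobi operator, and this is the starting point of \cite{np}. When $b\ne0$, $A$ commutes only with a rank one perturbation of that operator. Our main observation is that the symmetry of a suitable Hessian provides a second operator commuting with $A$, and that the commutator of the two forces $\xi$ to be principal.

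Sect.~2 collects the facts on Jordan triples that we use, and Sect.~3 derives identities for real hypersurfaces. The Hopf property is proved in Sect.~4. The hypersurfaces in tube domains are characterized in Sect.~5, and those coming from Legendrian curves in Sect.~6. Sect.~7 contains the classification and its consequences.

\section{The Hermitian symmetric spaces}

The facts in this section are standard; we refer to \cite{loos}.

Throughout, $\hat M$ is an irreducible Hermitian symmetric space of rank $r\geq2$ and complex dimension $n$, so $n\geq3$. We put $\varepsilon=1$ for the compact type and $\varepsilon=-1$ for the noncompact type. The metric $g$ is scaled so that the largest absolute value of the holomorphic sectional curvature is $4$. We write $\hat\nabla$ for the Levi-Civita connection, $\hat R$ for the curvature tensor and $c$ for the Einstein constant. The connected isotropy group $K$ is the holonomy group, and its Lie algebra $\mathfrak k$ is spanned by the curvature endomorphisms.

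A tangent space $V$ of $\hat M$ is a complex vector space with Hermitian product $\langle x,y\rangle=g(x,y)+ig(x,Jy)$. It carries a parallel triple product $\{x,y,z\}=D(x,y)z$, symmetric and complex bilinear in $x,z$ and conjugate linear in $y$, such that $D(x,y)^*=D(y,x)$ and
\begin{align}
\hat R(x,y)&=\varepsilon\big(D(x,y)-D(y,x)\big),\label{eqn:hatR}\\
[D(u,v),D(x,y)]&=D(\{u,v,x\},y)-D(x,\{v,u,y\}).\label{eqn:jordan}
\end{align}
For complex Grassmannians, $V$ is a space of matrices and $\{x,y,z\}=xy^*z+zy^*x$.

A \emph{tripotent} is a vector $e\neq0$ with $\{e,e,e\}=2e$. Then $V=V_0(e)\oplus V_1(e)\oplus V_2(e)$, where $D(e,e)=j$ on $V_j(e)$, and
\[
\{V_i,V_j,V_l\}\subset V_{i-j+l},\qquad D(V_0,V_2)=D(V_2,V_0)=0 .
\]
The map $Y\mapsto\frac12\{e,Y,e\}$ is a conjugate linear isometric involution of $V_2(e)$. We mark its $\pm1$-eigenspaces by the superscripts $\pm$; they are interchanged by $J$.

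A tripotent is \emph{minimal} if $V_2(e)=\C e$, and it then has length one. Two tripotents are \emph{orthogonal} if $D(e,e')=0$. Each tripotent $e$ is a sum of $\|e\|^2$ orthogonal minimal ones. Each orthogonal system of minimal tripotents extends to a \emph{frame} $(e_1,\dots,e_r)$, and $K$ is transitive on frames. A nonzero vector has a unique \emph{spectral decomposition} $\sum_{s=1}^p\nu_se_s$, with orthogonal tripotents $e_s$ and $\nu_1>\dots>\nu_p>0$. If the vector lies in $V_0(e)$, then so do the $e_s$.

Orthogonal tripotents $e_1,\dots,e_p$ give an orthogonal decomposition
\[
V=\bigoplus_{0\leq s\leq t\leq p}V_{st},\qquad D(e_l,e_l)=\delta_{ls}+\delta_{lt}\ \text{ on }V_{st}.
\]
For $1\le s\le t$, the involution of $e_1+\dots+e_p$ splits $V_{st}$ into $V_{st}^+\oplus V_{st}^-$; if $s<t$, it acts there by $Y\mapsto\{e_s,Y,e_t\}$. Let $\fa=\vspan_\R\{e_1,\dots,e_p\}$. To each summand we attach a linear form $\rho$ in $x=\sum x_se_s\in\fa$:
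\[
V^+_{st}:\ x_s-x_t,\qquad V^-_{st}:\ x_s+x_t,\qquad V_{0t}\ (t\geq1):\ x_t,\qquad V_{00}:\ 0.
\]
For $Y$ in the summand with form $\rho$, (\ref{eqn:hatR}) gives
\begin{align}\label{eqn:roots}
\hat R(Y,x)y=\varepsilon\rho(x)\rho(y)Y,\qquad x,y\in\fa .
\end{align}
If $\rho=0$, then $\hat R(Y,x)=0$, since the curvature operator is semidefinite.

For a frame, $V_{00}=0$, the spaces $V_{st}$ with $1\leq s<t$ have a common complex dimension $d\geq1$, and the spaces $V_{0t}$ with $t\ge1$ have a common complex dimension $d'\geq0$. One says that $\hat M$ is of \emph{tube type} if $d'=0$. The spaces of tube type and rank two are the quadrics $Q^n$ and their duals $Q^{n*}$, for which $d=n-2$. For a minimal tripotent $e$ we put
\[
q:=\dim_\C V_1(e)=(r-1)d+d'.
\]
Thus $q=1$ exactly for $Q^3$ and $Q^{3*}$.

Finally, for $e$ minimal and $z\in V_0(e)$, define $L_z:V_1(e)\to V_1(e)$ by $L_zY=\{e,Y,z\}$. It anticommutes with $J$, and it is symmetric with respect to $g$ because
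\begin{align}\label{eqn:L}
\langle L_zY,Y'\rangle=\langle z,\{Y,e,Y'\}\rangle .
\end{align}
If $(e_1=e,e_2,\dots,e_r)$ is a frame and $t\geq2$, then $L_{e_t}=\pm1$ on $V_{1t}^\pm$, and $L_{e_t}=0$ on $V_1(e)\ominus V_{1t}$.

\section{Real hypersurfaces in $\hat M$}

Let $M$ be a connected smooth immersed real hypersurface in $\hat M$, with local unit normal $N$ and Levi-Civita connection $\nabla$. We write
\[
JX=\phi X+\eta(X)N,\quad \xi=-JN,\quad \hat\nabla_XN=-AX,\quad h=\trace A,
\]
and $R_N=\hat R(\cdot,N)N$. Then $\nabla_X\xi=\phi AX$, and the Gauss and Codazzi equations give
\begin{align}
\Ric&=c\mathbb I-R_N+hA-A^2,\label{eqn:gauss}\\
(\nabla_XA)Y-(\nabla_YA)X&=-\hat R(X,Y)N.\label{eqn:codazzi}
\end{align}

Let $N=\sum_{s=1}^p\nu_se_s$ be the spectral decomposition, and put $k_s=\|e_s\|^2$ and $k=\sum k_s$. The integers $p,k_1,\dots,k_p$ are locally constant on an open dense subset; let $M_0$ be the largest such subset. On $M_0$, the $\nu_s$ and $e_s$ are smooth. With $\fa=\vspan_\R\{e_1,\dots,e_p\}$, we have $TM=\cF\oplus\cZ\oplus\cR$, where
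\[
\cF=\fa\ominus\R N,\qquad \cZ=V_{00}\oplus\bigoplus_{s=1}^p(V_{ss}^+\ominus\R e_s),\qquad \cR=\operatorname{Im}R_N .
\]
Here $\cF\oplus\cZ$ is the kernel of $R_N$ on $TM$, and it is nonzero because $r\geq2$.

For $x\in\fa$, let $C_x$ be the symmetric operator that equals $\rho(x)/\rho(N)$ on each summand with $\rho\neq0$ and vanishes on $\ker R_N$. It commutes with $R_N$, and
\begin{align}\label{eqn:C}
\hat R(Y,x)N=R_NC_xY,\qquad C_x\xi=-Jx .
\end{align}

\begin{lemma}\label{lem:spectral}
The following hold on $M_0$, where $e_s^\top\in\cF$ is the tangential part of $e_s$:
\begin{enumerate}
\item[(a)] $\hat\nabla_Ye_s=-C_{e_s}AY$,
\item[(b)] $A\cZ=0$,
\item[(c)] $k_s\grad\nu_s=-Ae_s^\top$. In particular, the vectors $\grad\nu_s$ span $A\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orthogonal systems $(e_1,\dots,e_p)$ with given $k_1,\dots,k_p$ form a single $K$-orbit, so $\hat\nabla_Ye_s\in\mathfrak ke_s$. For $z\in\ker R_N$ we have $g(\hat R(u,v)e_s,z)=g(\hat R(e_s,z)u,v)=0$. Hence $\hat\nabla_Ye_s\in\cR$. Differentiating $\hat R(e_s,N)=0$ and applying the result to $N$, we get
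\[
R_N\hat\nabla_Ye_s=-\hat R(AY,e_s)N=-R_NC_{e_s}AY,
\]
which proves (a). Now $-AY=\hat\nabla_YN\equiv\sum(Y\nu_s)e_s$ modulo $\cR$. Inner products with $\cZ$ and with $e_s$ give (b) and (c).
\end{proof}

\begin{lemma}\label{lem:hessian}
Let $f$ be a function on an open subset of $M_0$ with $\grad f=x+Jy$, where $x,y$ are sections of $\fa$. Then
\[
g\big((C_x+JC_y)AY,Z\big)
\]
is symmetric in $Y,Z\in\cR\ominus J\fa$. If $y\equiv0$, it is symmetric in $Y,Z\in\cR$.
\end{lemma}
\begin{proof}
Write $x=\sum x_se_s$ and $y=\sum y_se_s$. By Lemma~\ref{lem:spectral}(a),
\[
\hat\nabla_Y\grad f=-(C_x+JC_y)AY+\sum(Yx_s)e_s+\sum(Yy_s)Je_s .
\]
So in both cases the expression is minus the Hessian of $f$.
\end{proof}

Suppose now that $p=1$ on an open subset of $M_0$, so that $N=e/\sqrt k$ for a tripotent $e$. We put $\delta=\varepsilon/k$, $V_j=V_j(e)$ and $\cP=V_2^+\ominus\R N$. Then
\begin{align}\label{eqn:peirce}
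\ker\eta=V_0\oplus\cP\oplus J\cP\oplus V_1,
\end{align}
and $R_N$ equals $0,0,4\delta,\delta$ on these four spaces, while $R_N\xi=4\delta\xi$. The shape operator vanishes on $\cZ=V_0\oplus\cP$, and $\cP=0$ exactly when $k=1$.

\begin{lemma}\label{lem:hopf}
Suppose $N=e/\sqrt k$ and $A\xi=\alpha\xi$ on an open set.
\begin{enumerate}
\item[(a)] $2A\phi A-\alpha(\phi A+A\phi)=2\delta\,\phi D(e,e)$ on $\ker\eta$.
\item[(b)] If $k=1$, then $AV_1\subset V_1$. For sections $Y$ of $V_1$ and $z$ of $V_0$, we then have $\hat\nabla_Yz\equiv L_zAY$ modulo $V_0$, and
\[
(\nabla_zA)Y=-(AL_zA+\varepsilon L_z)Y .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take the inner product of (\ref{eqn:codazzi}) with $\xi$, for $X,Y\in\ker\eta$. On the left, use $(\nabla_XA)\xi=(X\alpha)\xi+(\alpha-A)\phi AX$. The right side is $g(\hat R(N,JN)X,Y)$, and $\hat R(N,JN)=-2\delta JD(e,e)$ by (\ref{eqn:hatR}).

\medskip
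(b) The space $V_1$ is invariant because $\R\xi\oplus V_0$ is. Differentiating $\hat R(z,N)=0$ gives $R_N\hat\nabla_Yz=\hat R(z,AY)N=\varepsilon L_zAY$. Also $g(\hat\nabla_Yz,N)=g(z,AY)=0$. This proves the first formula. The second follows from (\ref{eqn:codazzi}), since $(\nabla_YA)z=-A\nabla_Yz$ and $\hat R(z,Y)N=\varepsilon L_zY$.
\end{proof}

We close this section with the classification of Einstein hypersurfaces. Let $\varepsilon=-1$, and let $\mathfrak g=\mathfrak k\oplus\fa\oplus\mathfrak n$ be an Iwasawa decomposition of the isometry algebra. Choose $0\neq v\in\fa$ with $\trace(\operatorname{ad}v|_{\mathfrak n})=0$. The orbit through the base point of the connected group with Lie algebra $(\fa\ominus\R v)\oplus\mathfrak n$ will be called a real hypersurface of \emph{type $E$}. The following is the Hermitian case of \cite[Theorem 2 and Example 1]{np}.

\begin{theorem}[\cite{np}]\label{thm:np}
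A connected real hypersurface in $\hat M$ is Einstein if and only if $\varepsilon=-1$ and it is an open part of a real hypersurface of type $E$. Its Einstein constant is then $c$.
\end{theorem}

\section{The Reeb vector field of a pseudo-Einstein real hypersurface}

In this section $M$ satisfies (\ref{eqn:pE}).

\begin{theorem}\label{thm:hopf}
On the open set $\{b\neq0\}\cap M_0$, the normal $N$ is a multiple of a tripotent, $M$ is Hopf, $a=c$, and $b$ is locally constant.
\end{theorem}

We need several lemmas. Put $T=R_N+b\,\xi\otimes\eta$ on $TM$. By (\ref{eqn:gauss}), condition (\ref{eqn:pE}) is equivalent to
\begin{align}\label{eqn:T}
A^2-hA+T=(c-a)\mathbb I .
\end{align}
In particular, $A$ commutes with $T$. Since $\operatorname{div}\xi=\trace\phi A=0$, the contracted second Bianchi identity reads
\begin{align}\label{eqn:bianchi}
(2n-3)\grad a+\grad b=2(\xi b)\xi+2b\,\phi A\xi .
\end{align}
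On an open set where $a$ is constant, its $\xi$-component gives $\xi b=0$, and so
\begin{align}\label{eqn:grad-b}
\grad b=2b\,\phi A\xi .
\end{align}

\begin{lemma}\label{lem:p=1}
At a point where $\phi A\xi=0$, we have $p=1$.
\end{lemma}
\begin{proof}
By (\ref{eqn:T}), the vector $R_N\xi=-4\varepsilon\sum\nu_s^3Je_s$ is proportional to $\xi=-\sum\nu_sJe_s$. The $\nu_s$ are positive and distinct, so $p=1$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:key}
Let $G\subset M_0$ be an open set on which $b\neq0$ and $A\cF\subset\cF$. Then every function $f$ on $G$ with $\grad f\in\cF$ is locally constant.
\end{lemma}
\begin{proof}
Put $x=\grad f$. As $A\cZ=0$, both $\cF\oplus\cZ$ and $\cR$ are invariant under $A$. So $A$ commutes with $C_x$ by Lemma~\ref{lem:hessian}. Therefore $A$ commutes with $[C_x,T]$, which by (\ref{eqn:C}) is the operator
\[
Y\longmapsto b\,\{g(Jx,Y)\xi-\eta(Y)Jx\}.
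\]
Suppose $x\neq0$ at some point. Since $Jx\perp\xi$, this operator is a nonzero multiple of the quarter turn on the plane $\vspan\{\xi,Jx\}$, and it vanishes on the orthogonal complement. A symmetric operator commuting with it preserves this plane and is scalar on it. Hence $\xi$ is principal. Lemma~\ref{lem:p=1} gives $\cF=0$, contradicting $x\neq0$.
\end{proof}

To apply the lemma we need the spectrum of $T$. The space $J\fa$ contains $\xi$ and is invariant under $T$, and $T=R_N$ on its orthogonal complement. On $J\fa$, the operator $R_N$ has the simple eigenvalues $4\varepsilon\nu_s^2$, and none of its eigenvectors is orthogonal to $\xi$. Let $b\neq0$, and write the eigenvalue equation for $T|_{J\fa}$ as $(R_N-\sigma)w=-b\eta(w)\xi$. A solution $w\neq0$ has $\eta(w)\neq0$. It follows that $\sigma$ is an eigenvalue if and only if it differs from all $4\varepsilon\nu_s^2$ and
\begin{align}\label{eqn:secular}
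1+b\sum_{s=1}^p\frac{k_s\nu_s^2}{4\varepsilon\nu_s^2-\sigma}=0 .
\end{align}
The eigenspace is spanned by $\sum\nu_s(4\varepsilon\nu_s^2-\sigma)^{-1}Je_s$. In particular, $T|_{J\fa}$ is singular exactly when $kb=-4\varepsilon$.

\begin{lemma}\label{lem:case1}
There is no nonempty open set $G\subset M_0$ on which $p\geq2$, $b\neq0$ and $kb\neq-4\varepsilon$.
\end{lemma}
\begin{proof}
Suppose $G$ is such a set; we may take it connected. Then $\ker T=\cF\oplus\cZ$ is invariant under $A$. Since $A\cZ=0$, we get $A\cF\subset\cF$. By Lemma~\ref{lem:spectral}(c) and Lemma~\ref{lem:key}, the $\nu_s$ are constant and $A\cF=0$. Applying (\ref{eqn:T}) to $\cF\neq0$ gives $a=c$. By (\ref{eqn:grad-b}) and Lemma~\ref{lem:p=1}, $\grad b$ vanishes nowhere on $G$.

The eigenvalues of $R_N$ are constant on $G$, and each of them solves (\ref{eqn:secular}) for at most one value of $b$. After shrinking $G$, we may thus assume that $T|_{J\fa}$ has no eigenvalue in common with $R_N$. Then $J\fa$ is a sum of eigenspaces of $T$, so it is invariant under $A$. Hence
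\[
\grad b=2b\,\phi A\xi\in\phi J\fa=\cF,
\]
which contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{lemma}\label{lem:case2}
There is no nonempty open set $G\subset M_0$ on which $p\geq2$ and $kb=-4\varepsilon$.
\end{lemma}
\begin{proof}
On such a set $b$ is locally constant, so $\grad a\neq0$ by (\ref{eqn:bianchi}) and Lemma~\ref{lem:p=1}. We may therefore assume $a\neq c$ on $G$. By (\ref{eqn:T}), $A$ is invertible on $\ker T$. Hence $\cZ=0$, which means that $(e_1,\dots,e_p)$ is a frame and $p=k=r$. Moreover,
\[
A\cF\subset\ker T=\cF\oplus\R Jy,\qquad y:=\sum\nu_s^{-1}e_s,
\]
and $\dim A\cF=r-1$. By Lemma~\ref{lem:spectral}(c), the map $\nu=(\nu_1,\dots,\nu_r):G\to S^{r-1}$ is a submersion.

For $\sigma\neq0$, equation (\ref{eqn:secular}) now reduces to $\sum_s(4\varepsilon\nu_s^2-\sigma)^{-1}=0$. For either sign, the homogeneous rational function
\[
\sum_{s=1}^r\frac1{4\nu_s^2-(\nu_1\mp\nu_2)^2}
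\]
is not identically zero, because only its first term has a pole along $3\nu_1\mp\nu_2=0$. Thus, for generic $\nu$, the eigenvalue $\varepsilon(\nu_1\mp\nu_2)^2$ of $T$ on $V_{12}^\pm$ does not occur on $J\fa$. By (\ref{eqn:roots}), generically it does not occur on any other summand either. After shrinking $G$, both $V_{12}^+$ and $V_{12}^-$ are eigenspaces of $T$, and so they are invariant under $A$.

If $A\cF\subset\cF$ throughout $G$, then $\nu$ is locally constant by Lemma~\ref{lem:key}, which is impossible. So for some $s$ we have $\grad\nu_s=x+\tau Jy$, with $x\in\cF$ and $\tau\neq0$ at some point. At this point apply Lemma~\ref{lem:hessian} to $Y\in V_{12}^+$ and $Z\in V_{12}^-$. The terms containing $C_x$ vanish, and $C_y=\mp(\nu_1\nu_2)^{-1}$ on $V_{12}^\pm$. We obtain
\[
-g(JAY,Z)=g(JAZ,Y)=-g(AJY,Z).
\]
Thus $A$ commutes with $J$ on $V_{12}\neq0$, and so does $T$ by (\ref{eqn:T}). This gives $(\nu_1-\nu_2)^2=(\nu_1+\nu_2)^2$, a contradiction.
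\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Lemmas~\ref{lem:case1} and \ref{lem:case2} give $p=1$ on $\{b\neq0\}\cap M_0$. There $\cF=0$, so $\cZ\neq0$. Applying (\ref{eqn:T}) to $\cZ$ gives $a=c$, and hence (\ref{eqn:grad-b}) holds.

Now $T\xi=(4\delta+b)\xi$, while the eigenvalues of $T$ on $\ker\eta$ lie in $\{0,\delta,4\delta\}$. Suppose $\grad b\neq0$ on an open set. At some point of this set $\R\xi$ is an eigenspace of $T$, so $\phi A\xi=0$ there. This contradicts (\ref{eqn:grad-b}). Hence $\grad b=0$, and then $\phi A\xi=0$ by (\ref{eqn:grad-b}).
\end{proof}

\section{Mixed foliate real hypersurfaces in tube domains}

In this section $\varepsilon=-1$, and we study the condition
\begin{align}\label{eqn:mixed}
N=e\text{ is a minimal tripotent},\qquad A\xi=0,\qquad A^2=\mathbb I\text{ on }V_1 .
\end{align}
By Lemma~\ref{lem:hopf}(a), it implies $\phi A+A\phi=0$. So $M$ is mixed foliate and $h=0$, and (\ref{eqn:gauss}) shows that $M$ is pseudo-Einstein with $a=c$ and $b=4$.

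Let $\hat M$ be of tube type, let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at a point $o$, and let $\fa\subset\mathfrak p$ be spanned by a frame. Take $2x_s$ and $x_t\pm x_s$ $(t>s)$ as the positive restricted roots, and let $\mathfrak n$ be the sum of their root spaces. The root $2x_1$ is simple and has multiplicity one. Hence $\mathfrak s=\fa\oplus(\mathfrak n\ominus\mathfrak g_{2x_1})$ is a subalgebra of codimension one in $\fa\oplus\mathfrak n$. The orbit through $o$ of the corresponding connected group is a closed analytic hypersurface, which we call of \emph{type $T$}. In the Siegel upper half space it is given by $\operatorname{Re}z_{11}=0$.

\begin{remark}
These orbits are leaves of foliations constructed by Berndt and Tamaru \cite{berndt-tamaru}. In $Q^{n*}$, type $T$ is the minimal member of the family whose geometry and curvature were studied by Berndt \cite{berndt}. The use of the Ricci identity in Lemma~\ref{lem:w} below follows the approach of \cite[Sect.~5]{lee-loo}.
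\end{remark}

\begin{theorem}\label{thm:tube}
Let $\varepsilon=-1$. A connected real hypersurface satisfies (\ref{eqn:mixed}) if and only if $\hat M$ is of tube type and the hypersurface is an open part of one of type $T$.
\end{theorem}

Assume (\ref{eqn:mixed}). Let $E_\pm\subset V_1$ be the $\pm1$-eigenspaces of $A$, so that $JE_+=E_-$. Let $\nabla^1$ be the connection on $V_1$ obtained by projecting $\hat\nabla$, and let $R^1$ be its curvature.

\begin{lemma}\label{lem:nablaA}
For $X\in TM$ with $V_0$-component $z$, we have $\nabla^1_XA=L_z-AL_zA$ on $V_1$.
\end{lemma}
\begin{proof}
Note that $g((\nabla^1_XA)Y,Z)=g((\nabla_XA)Y,Z)$ for $Y,Z\in V_1$. For $X\in V_0$, the assertion is Lemma~\ref{lem:hopf}(b). For $X=\xi$, (\ref{eqn:codazzi}) gives
\[
(\nabla_\xi A)Y=-A\phi AY+\hat R(Y,\xi)N=JY-JY=0 .
\]
Finally, $\hat R(V_1,V_1)e\subset V_2$, so $g((\nabla_XA)Y,Z)$ is totally symmetric on $V_1$. It vanishes when $Y,Z$ lie in the same space $E_\pm$. Among three eigenvectors two lie in the same space, so it vanishes identically.
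\end{proof}

\begin{lemma}\label{lem:w}
For a unit vector $Y\in E_+$, the vector $w=\{Y,e,Y\}\in V_0$ is a minimal tripotent, and $L_wY=Y$.
\end{lemma}
\begin{proof}
For sections $X,Z$ of $V_1$, Lemma~\ref{lem:hopf}(b) and (\ref{eqn:L}) give
\[
B(X,Z):=\hat\nabla_XZ-\nabla^1_XZ=\langle Z,AX\rangle e-\{AX,e,Z\}.
\]
This is complex linear in $Z$, with $B(Y,Y)=e-w$ and $B(JY,Y)=J(e+w)$. Put $\tau=g(\{Y,Y,Y\},Y)$. As $\hat R(Y,JY)=2JD(Y,Y)$, the Gauss equation of the subbundle $V_1$ yields
\begin{align*}
g(R^1(Y,JY)Y,JY)&=2\tau+g(B(JY,Y),B(Y,JY))-g(B(Y,Y),B(JY,JY))\\
&=2\tau+2-2\|w\|^2 .
\end{align*}
Extend $Y$ to a unit section of $E_+$. The $V_0$-component of $[Y,JY]$ is $-2Jw$. So Lemma~\ref{lem:nablaA} and the Ricci identity give
\[
[R^1(Y,JY),A]=-\nabla^1_{[Y,JY]}A=2(L_{Jw}-AL_{Jw}A).
\]
Apply this to $Y$ and take the inner product with $JY$. By (\ref{eqn:L}), we get $g(R^1(Y,JY)Y,JY)=2\|w\|^2$. Hence
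\begin{align}\label{eqn:tau}
\tau+1=2\|w\|^2 .
\end{align}

On the other hand, $\{e,Y,Y'\}=\langle Y',Y\rangle e$ for $Y'\in V_1$, since $V_2=\C e$. Then (\ref{eqn:jordan}) gives $[D(e,Y),D(Y,e)]=D(e,e)-D(Y,Y)$, and so
\begin{align}\label{eqn:eYY}
\{e,Y,\{Y,e,Y'\}\}=Y'+\langle Y',Y\rangle Y-D(Y,Y)Y' .
\end{align}
Setting $Y'=Y$ and taking the inner product with $Y$, we find $\|w\|^2=2-\tau$. With (\ref{eqn:tau}), this gives $\|w\|=1$.

Write $w=\sum_{t\geq2}w_te_t$ in a frame with $e_1=e$, where $w_t\geq0$ and $\sum w_t^2=1$. The operator norm of $L_w$ is $\max w_t$, whereas $g(L_wY,Y)=\|w\|^2=1$. So one $w_t$ equals $1$, the others vanish, and $L_wY=Y$.
\end{proof}

\begin{lemma}\label{lem:frame}
The space $\hat M$ is of tube type, and at each point of $M$ there is a frame with $e_1=e$ such that $A=L_{e_2+\dots+e_r}$ on $V_1$.
\end{lemma}
\begin{proof}
Take $Y$ and $w$ as in Lemma~\ref{lem:w}, and put $e_1=e$ and $e_2=w$. We first show that $A=L_w$ on $V_{12}$.

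The vector $\{Y,w,Y\}$ lies in $\C e$, and $\langle\{Y,w,Y\},e\rangle=\langle Y,L_wY\rangle=1$. So it equals $e$. By (\ref{eqn:jordan}),
\begin{align*}
[D(Y,e),D(Y,w)]&=D(w,w)-D(Y,Y),\\
[D(Y,w),D(Y,e)]&=D(e,e)-D(Y,Y),
\end{align*}
and hence $2D(Y,Y)=D(e,e)+D(w,w)$.

Lemma~\ref{lem:w} says that $\{e,X,\{X,e,X\}\}=\|X\|^2X$ for all $X\in E_+$. Differentiating this at $X=Y$ in a direction $Y'\in E_+\ominus\R Y$, we get
\[
L_wY'+2\{e,Y,\{Y,e,Y'\}\}=Y' .
\]
As $\langle Y',Y\rangle=0$, equation (\ref{eqn:eYY}) turns this into $L_wY'=D(w,w)Y'$. The same holds for $Y'=Y$, because $Y\in V_{12}^+$. On $V_1$, the operator $D(w,w)$ is the orthogonal projection onto $V_{12}$. Thus $E_+$ projects into $V_{12}^+$. It follows that $V_{12}^-\subset E_-$, and then $V_{12}^+=JV_{12}^-\subset E_+$. So $A=L_w$ on $V_{12}$.

Suppose we have orthogonal minimal tripotents $e_1=e,\dots,e_l$ with $A=L_{e_t}$ on $V_{1t}$ for $2\leq t\leq l$. The space $U=V_1\ominus\bigoplus_{t=2}^lV_{1t}$ is invariant under $A$ and $J$. If $U\neq0$, it contains a unit vector $Y\in E_+$. Both $Y$ and $e$ lie in $V_0(e_t)$ for $2\leq t\leq l$. Hence $e_{l+1}=\{Y,e,Y\}$ is orthogonal to $e_1,\dots,e_l$, and the first part applies to it. The process ends with $U=0$. Then $(l-1)d=q=(r-1)d+d'$, so $l=r$ and $d'=0$.
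\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
We first check (\ref{eqn:mixed}) for type $T$. At $o$ we have $N=Je_1$, which is a minimal tripotent, and $\xi=e_1\in\fa$. The shape operator of an orbit is given by $AU_{\mathfrak p}=[N,U]_{\mathfrak p}$ for $U\in\mathfrak s$. So $A\xi=0$. The subspace $\bigoplus_{t\geq2}(\mathfrak g_{x_t+x_1}\oplus\mathfrak g_{x_t-x_1})$ of $\mathfrak s$ projects onto $V_1$. It is invariant under $\operatorname{ad}N$, since $N\in\mathfrak g_{2x_1}\oplus\mathfrak g_{-2x_1}$. Hence $A^2=(\operatorname{ad}N)^2=-R_N=\mathbb I$ on $V_1$.

Conversely, let $M$ satisfy (\ref{eqn:mixed}). By Lemma~\ref{lem:frame}, $\hat M$ is of tube type. By the same lemma and the transitivity of $K$ on frames, there is a hypersurface of type $T$ that has the same $N$ and $A$ as $M$ at a given point. Along a geodesic $\gamma$ of either hypersurface, the data $(\gamma,\dot\gamma,N,A|_{V_1})$ solve the same first order system
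\[
\hat\nabla_{\dot\gamma}\dot\gamma=g(A\dot\gamma,\dot\gamma)N,\qquad
\hat\nabla_{\dot\gamma}N=-A\dot\gamma,\qquad
\nabla^1_{\dot\gamma}A=L_z-AL_zA,
\]
where $z$ is the $V_0$-component of $\dot\gamma$ and $A=0$ on $V_1^\perp$. So the two hypersurfaces agree near that point. The point was arbitrary, so $M$ is analytic. Being connected, it lies in a single hypersurface of type $T$.
\end{proof}

\section{Hopf hypersurfaces in $Q^3$ and $Q^{3*}$}

In this section $q=1$, and we study the condition
\begin{align}\label{eqn:alpha0}
N\text{ is a minimal tripotent},\qquad A\xi=0 .
\end{align}
Here $V_1$ is a real plane, and Lemma~\ref{lem:hopf}(a) says that $\det A|_{V_1}=\varepsilon$. Since $h=\trace A|_{V_1}$, the Cayley--Hamilton theorem gives $A^2-hA+\varepsilon\mathbb I=0$ on $V_1$. By (\ref{eqn:gauss}), every hypersurface satisfying (\ref{eqn:alpha0}) is therefore pseudo-Einstein with $a=c$ and $b=-4\varepsilon$. The description that follows is analogous to the constructions in $\C P^2$ and $\C H^2$ in \cite{kim-ryan,ivey-ryan}, and to the exceptional examples in \cite{np}.

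Let $\omega$ be the standard complex symplectic form on $\C^4$. For $\varepsilon=1$, let $\jmath$ be the quaternionic structure for which $(u,v):=\omega(u,\jmath v)$ is the standard Hermitian product. For $\varepsilon=-1$, let $\jmath$ be complex conjugation and put $(u,v):=i\omega(u,\jmath v)$. In both cases $\jmath^2=-\varepsilon$ and $\omega(\jmath u,\jmath v)=\overline{\omega(u,v)}$.

The space $\hat M$ consists of the Lagrangian planes $\Lambda\subset\C^4$ on which $(\,,)$ is positive definite. Its tangent space is $S^2\Lambda^*$, the velocity of a curve being the form $(u,v)\mapsto\omega(u,\dot v)$. The connection $\hat\nabla$, and the metric up to a constant factor, are induced from the tautological bundle. The minimal tripotents at $\Lambda$ are the normalized squares $e_f$ of the linear forms $(\,\cdot\,,f)$, where $f\in\Lambda$ is a unit vector.

An immersed curve $[\gamma]$ in $\C P^3$ or $\R P^3$ is \emph{Legendrian} if $\omega(\gamma,\gamma')=0$. Consider the following vectors $f$.
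\begin{itemize}
\item For $\varepsilon=1$: $f=v-\jmath v$, where $[v]$ runs along a holomorphic Legendrian curve in $\C P^3$.
\item For $\varepsilon=-1$: $f=u+iv$ with $u,v\in\R^4$, where $[u]$ and $[v]$ run along two smooth Legendrian curves in $\R P^3$ with $\omega(u,v)\neq0$.
\end{itemize}
The unit vectors of this form depend on three real parameters. For each of them, put $\Pi=\vspan_\C\{f,\jmath f\}$. The planes $\Lambda\in\hat M$ containing $f$ are $\C f\oplus\C f'$, where $\C f'$ is a positive line in $\Pi^\perp$. So the pairs $(\Lambda,f)$ are parametrized by a $5$-manifold $P$. The restriction of the map $P\to\hat M$, $(\Lambda,f)\mapsto\Lambda$, to its regular points will be called a real hypersurface of \emph{type $L$}.

\begin{lemma}\label{lem:regular}
For any choice of the curves, the regular points are dense in $P$.
\end{lemma}
\begin{proof}
A tangent vector $X\in S^2\Lambda^*$ has the components $X(f,f)$, $X(f',f)$ and $X(f',f')$. Moving only $\C f'$ produces an arbitrary $X(f',f')$ and no other component. Moving $f$ while fixing $f'$ and the points on the curves gives $\dot f\in\C\jmath f$. This produces $X(f,f)\neq0$ and no other component.

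Moving along the curves, the $\Pi^\perp$-component of $\dot f$ fills the space
\[
\{\zeta v'-\jmath(\zeta v'):\zeta\in\C\}\quad(\varepsilon=1),\qquad \R u'\oplus\R iv'\quad(\varepsilon=-1),
\]
where $u',v'$ are the $\Pi^\perp$-components of the velocities of the curves. These components are nonzero, because the curves are immersed and Legendrian and $\omega$ is nondegenerate on $\Pi$. So this space is a real plane. Since $X(f',f)=\omega(f',\dot f)$, the point is regular whenever $\C f'$ meets this plane trivially. This excludes at most a circle of complex lines in $\Pi^\perp$.
\end{proof}

\begin{theorem}\label{thm:legendre}
A real hypersurface in $Q^3$ or $Q^{3*}$ satisfies (\ref{eqn:alpha0}) if and only if it is locally of type $L$.
\end{theorem}
\begin{proof}
Let $f$ be a unit section of the tautological bundle along a real hypersurface. Then $e_f$ is normal if and only if $\operatorname{Re}\omega(f,df)=0$. In that case $g(AX,\xi)=g(\hat\nabla_Xe_f,Je_f)$ and $\langle\hat\nabla e_f,e_f\rangle=2(f,df)$, which is purely imaginary. So $A\xi=0$ if and only if $\omega(\jmath f,df)=0$. Put $v_\pm=f\pm\jmath f$. As $\omega(f,\jmath f)$ is constant,
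\[
\omega(v_\pm,dv_\pm)=2\operatorname{Re}\omega(f,df)\pm2\omega(\jmath f,df).
\]
Hence (\ref{eqn:alpha0}) holds with $N=e_f$ if and only if
\begin{align}\label{eqn:legendre}
\omega(v_+,dv_+)=\omega(v_-,dv_-)=0 .
\end{align}
For type $L$, the pair $(v_+,v_-)$ is $(2v,-2\jmath v)$ or $(2u,2iv)$, so (\ref{eqn:legendre}) holds.

Conversely, assume (\ref{eqn:alpha0}) and write $N=e_f$ locally. By (\ref{eqn:legendre}) and its exterior derivative, $v_\pm$ and the image of $dv_\pm$ span an isotropic subspace, whose dimension is at most two. The manifold of all pairs $(\Lambda,f)$ with $f\in\Lambda$ a unit vector has dimension $9$. Map it to $\C P^3$ by $[v_+]$ if $\varepsilon=1$, and to $\R P^3\times\R P^3$ by $([\operatorname{Re}f],[\operatorname{Im}f])$ if $\varepsilon=-1$. This is an equivariant map onto an open orbit, so it is a submersion with $3$-dimensional fibres. Its restriction to $M$ thus has rank at least two.

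If $\varepsilon=1$, the differential of $[v_+]$ takes values in a complex line. So it has rank two, and the image is locally a holomorphic Legendrian curve. Moreover $f=v-\jmath v$ with $v=v_+/2$. If $\varepsilon=-1$, each of $[\operatorname{Re}f]$ and $[\operatorname{Im}f]$ has rank at most one, hence exactly one, and their images are locally Legendrian curves. In both cases $M$ is locally an open part of $P$.
\end{proof}

\begin{remark}
The proof recovers the curves from the hypersurface and its unit normal. Legendrian curves depend on an arbitrary function of one variable, so both families are infinite-dimensional, even up to congruence. A Legendrian line in $\C P^3$ gives the smooth part of $\det(I-Z\bar Z)=0$ in a standard chart of $Q^3$ by symmetric $2\times2$ matrices $Z$.
\end{remark}

\begin{lemma}\label{lem:complete}
If a complete real hypersurface in $Q^3$ or $Q^{3*}$ satisfies (\ref{eqn:alpha0}), then $\varepsilon=-1$ and (\ref{eqn:mixed}) holds.
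\end{lemma}
\begin{proof}
Since $AV_0=0$, the normal $N$ and the spaces $V_j$ are parallel in the directions of $V_0$. So $V_0$ is tangent to a totally geodesic foliation, whose leaves are complete. Along a geodesic of a leaf with unit velocity $z$, the operator $L_z$ is a parallel reflection of $V_1$. By Lemma~\ref{lem:hopf}(b), $F=L_zA|_{V_1}$ satisfies $\dot F=-F^2-\varepsilon\mathbb I$ on all of $\R$.

Let $\mu,\mu'$ be the eigenvalues of $A|_{V_1}$ at a point. As $L_{e^{i\theta}z}=e^{i\theta}L_z$, we can choose the initial velocity so that $F(0)=\operatorname{diag}(\mu,-\mu')$. The equation $\dot y=-y^2-\varepsilon$ has a real solution on $\R$ only if $\varepsilon=-1$ and $|y(0)|\leq1$. Together with $\mu\mu'=\varepsilon$, this gives $\mu^2=\mu'^2=1$.
\end{proof}

\section{Pseudo-Einstein real hypersurfaces in $\hat M$}

One more example is needed. The tube of radius $t$ around a totally geodesic real form $S^n\subset Q^n$, where
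\[
\tan^2(\sqrt2\,t)=\frac{n-2}2,\qquad 0<t<\frac{\pi}{2\sqrt2},
\]
will be called of \emph{type $Q$}. It is also the tube of radius $\pi/(2\sqrt2)-t$ around a totally geodesic $Q^{n-1}$, and it is pseudo-Einstein with $a=-b=2n=c$ (see \cite{suh,loo}).

\begin{theorem}\label{thm:main}
Let $M$ be a connected real hypersurface in an irreducible Hermitian symmetric space $\hat M$ of rank at least two. Then $\Ric=a\mathbb I+b\,\xi\otimes\eta$ for some functions $a,b$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\hat M$ is noncompact and $M$ is an open part of a real hypersurface of type $E$;
\item[(ii)] $\hat M=Q^n$ and $M$ is an open part of a real hypersurface of type $Q$;
\item[(iii)] $\hat M$ is noncompact of tube type and $M$ is an open part of a real hypersurface of type $T$;
\item[(iv)] $\hat M$ is $Q^3$ or $Q^{3*}$ and $M$ is locally a real hypersurface of type $L$.
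\end{enumerate}
In every case $a$ is the Einstein constant of $\hat M$, and $b$ equals $0$, $-2n$, $4$ and $-4\varepsilon$ respectively.
\end{theorem}

Let $M$ be pseudo-Einstein, and let $G$ be a connected open subset of $\{b\neq0\}\cap M_0$ on which $N$ is defined. By Theorem~\ref{thm:hopf}, we have $N=e/\sqrt k$ and $A\xi=\alpha\xi$ on $G$, and (\ref{eqn:T}) becomes
\begin{align}\label{eqn:final}
A^2-hA+R_N=0\ \text{ on }\ker\eta,\qquad b=h\alpha-\alpha^2-4\delta .
\end{align}
So $A$ preserves each summand in (\ref{eqn:peirce}).

If $k\geq2$, apply Lemma~\ref{lem:hopf}(a) to $\cP\subset\ker A$, and then use (\ref{eqn:final}) on $J\cP$. This gives
\begin{align}\label{eqn:lambda}
\alpha\neq0,\qquad A=\lambda\mathbb I\ \text{ on }J\cP,\qquad \alpha\lambda=-4\delta,\qquad h=\lambda-\alpha .
\end{align}

On $V_1$, put $A'=\phi^{-1}A\phi$. Lemma~\ref{lem:hopf}(a) says that $(A'-\frac\alpha2)(A-\frac\alpha2)=\delta+\frac{\alpha^2}4$. Taking adjoints, we see that $A$ and $A'$ commute. Hence $V_1$ has an orthonormal basis $\{Y_j\}$ with $AY_j=\mu_jY_j$ and $A\phi Y_j=\mu_j'\phi Y_j$. Both $\mu_j$ and $\mu_j'$ are roots of $x^2-hx+\delta$, and
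\begin{align}\label{eqn:mu}
\alpha(\mu_j+\mu_j')=2(\mu_j\mu_j'-\delta),\qquad \trace A|_{V_1}=\tfrac12\sum_j(\mu_j+\mu_j').
\end{align}

\begin{lemma}\label{lem:V1}
If $V_1\neq0$ on $G$, then $k=1$, $\alpha=0$, $b=-4\varepsilon$ and $(q-1)h=0$.
\end{lemma}
\begin{proof}
Suppose $\alpha\neq0$ on an open subset of $G$. We first show that $h\neq0$ there. If $h=0$ at a point, then $\mu_j^2=\mu_j'^2=-\delta$. So $\delta<0$ and $\alpha(\mu_j+\mu_j')\geq0$ by (\ref{eqn:mu}). Also $\alpha\lambda>0$ if $k\geq2$. Adding up the principal curvatures gives $0=\alpha h\geq\alpha^2$, which is absurd.

If $\mu_j\neq\mu_j'$ for some $j$, then $\mu_j\mu_j'=\delta$ and $\mu_j+\mu_j'=h$, and (\ref{eqn:mu}) gives $\alpha h=0$. Therefore $\mu_j=\mu_j'$ for all $j$, and
\[
h=\mu_j+\delta/\mu_j,\qquad \alpha=\mu_j-\delta/\mu_j .
\]
Thus $A=\mu\mathbb I$ on $V_1$, where $2\mu=h+\alpha$.

If $k\geq2$, then (\ref{eqn:lambda}) gives $\lambda=2\mu$ and $-4\delta=2\mu^2-2\delta$. So $\mu^2=-\delta$ and $h=0$, a contradiction. If $k=1$, then $h=\alpha+2q\mu$, so $\mu^2=\varepsilon/q$ is constant. Hence $g((\nabla_zA)Y,Y')=0$ for $z\in V_0$ and $Y,Y'\in V_1$. By Lemma~\ref{lem:hopf}(b), $(\mu^2+\varepsilon)L_z=0$. This is impossible, since $\mu^2+\varepsilon\neq0$ and $L_{e_2}\neq0$ for a frame with $e_1=e$.

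Consequently $\alpha=0$ on $G$. Then $k=1$ by (\ref{eqn:lambda}), and $b=-4\varepsilon$ by (\ref{eqn:final}). Finally, (\ref{eqn:mu}) gives $\mu_j'=\delta/\mu_j=h-\mu_j$, and so $h=\trace A|_{V_1}=qh$.
\end{proof}

\begin{lemma}\label{lem:noV1}
If $V_1=0$ on $G$, then $\hat M=Q^n$, $k=2$, $b=-2n$, and $G$ is an open part of a real hypersurface of type $Q$.
\end{lemma}
\begin{proof}
Write $e=e_1+\dots+e_k$ in a frame. Since $V_1=0$ and $d\geq1$, we have $k=r$ and $d'=0$. So $\hat M$ is of tube type, $V_0=0$ and $\dim\cP=n-1$. Comparing $h=\alpha+(n-1)\lambda$ with (\ref{eqn:lambda}), we obtain
\[
(n-2)\lambda=-2\alpha,\qquad\alpha^2=2(n-2)\delta .
\]
In particular $\varepsilon=1$, and the principal curvatures are constant. Put $\kappa=2\sqrt\delta$, and choose the sign of $N$ so that
\[
\lambda=\kappa\cot\kappa t,\qquad\alpha=-\kappa\tan\kappa t,\qquad 0<\kappa t<\pi/2 .
\]
Then $\tan^2\kappa t=(n-2)/2$.

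Consider the map $x\mapsto\exp(tN_x)$. Along a normal geodesic with parameter $s$, the Jacobi fields with initial values in $\cP$, $\R\xi$ and $J\cP$ are parallel fields multiplied by
\[
1,\qquad\frac{\cos\kappa(t-s)}{\cos\kappa t},\qquad\frac{\sin\kappa(t-s)}{\sin\kappa t}
\]
respectively. So the map has rank $n$. Locally its image is a submanifold $\Sigma$, tangent to the parallel translate of $\cP\oplus\R\xi$, and $G$ lies in the tube of radius $t$ around $\Sigma$. The first two functions have zero derivative at $s=t$. Hence the shape operator of $\Sigma$ vanishes on an open set of unit normals, and $\Sigma$ is totally geodesic.

Thus $\cP\oplus\R Je$ is a Lie triple system. It contains $x=e_1-e_2$, and so it contains $\hat R(Je,x)x=4J(e_1+e_2)$. This forces $r=2$. Therefore $\hat M=Q^n$ and $\kappa=\sqrt2$. In $Q^n$, the space $\cP\oplus\R Je$ is the fixed space of one of the standard real structures on the tangent space. So $\Sigma$ is an open part of a real form $S^n$. By analyticity, $G$ lies in a single tube of type $Q$. Lastly, (\ref{eqn:final}) gives $b=\alpha\lambda-2\alpha^2-4\delta=-2n$.
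\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already seen that the four types are pseudo-Einstein with the stated constants.

Conversely, let $M$ be pseudo-Einstein. By Lemmas~\ref{lem:V1} and \ref{lem:noV1}, the continuous function $b$ takes only the values $0$, $-4\varepsilon$ and $-2n$ on the dense set $M_0$. So $b$ is constant on $M$. If $b=0$, then $M$ is Einstein, and Theorem~\ref{thm:np} gives (i).

Let $b\neq0$. Since $n\geq3$, we have $-2n\neq-4\varepsilon$, so the same one of the two lemmas applies on all of $M_0$. Hence $\sqrt k\,N$ is a tripotent on $M_0$ for a fixed $k\in\{1,2\}$, and by continuity on $M$. Thus $M_0=M$.

If $b=-2n$, Lemma~\ref{lem:noV1} and analyticity give (ii). If $b=-4\varepsilon$, then $N$ is a minimal tripotent, $A\xi=0$ and $(q-1)h=0$. When $q=1$, Theorem~\ref{thm:legendre} gives (iv). When $q\geq2$, we have $h=0$, so $A^2=-\varepsilon\mathbb I$ on $V_1$ by (\ref{eqn:final}). Then $\varepsilon=-1$ and (\ref{eqn:mixed}) holds, and Theorem~\ref{thm:tube} gives (iii).
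\end{proof}

Combining the theorem with Lemma~\ref{lem:complete} and Theorem~\ref{thm:tube}, we get the global classification.

\begin{corollary}
The image of a complete connected pseudo-Einstein real hypersurface in an irreducible Hermitian symmetric space of rank at least two is homogeneous, of type $E$, $Q$ or $T$. If it is compact, it is of type $Q$.
\end{corollary}

The quadrics are of tube type. So the theorem also has the following consequence, which applies in particular to the complex Grassmannians of rank two studied in \cite{lee-loo}.

\begin{corollary}
Let $\hat M$ be an irreducible Hermitian symmetric space of rank at least two. If $\hat M$ is compact and not a quadric, it contains no pseudo-Einstein real hypersurface, even locally. If $\hat M$ is noncompact and not of tube type, all its pseudo-Einstein real hypersurfaces are Einstein.
\end{corollary}

\end{document}
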